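\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,cmll}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{op}[thm]{Open problem}

\newcommand{\NB}{\mathtt{NB}}
\newcommand{\ovl}{\overline}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\,{\scriptstyle(#3)}}

\title[Comprehension and safe multiplicative quantifiers]{Na\"ive comprehension, binary tautologies, and safe multiplicative quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-contractive theories of truth and sets are usually based on affine logic with additive quantifiers. That logic omits classical principles in which no formula is used twice, and Zardini's attempt to supply multiplicative quantifiers is inconsistent. We address both defects. We construct a model of unrestricted comprehension in which sentences are games and the payoffs solve a system of \L ukasiewicz equations. It validates affine logic, the $\omega$-rule, \emph{every} binary classical tautology, and rules for multiplicative quantifiers, over an arbitrary classical background. We then classify the laws that rearrange infinite multiplicative conjunctions. Such a law is compatible with na\"ive comprehension if and only if it avoids a single pattern, which detaches one conjunct from infinitely many others. All the compatible laws hold together in the model.
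\end{abstract}

\section{Introduction}

The usual derivations of Russell's and Curry's paradoxes use an assumption twice, and the idea of forbidding this goes back to Fitch \cite{fitch}. Gri\v{s}in \cite{grisin} proved that unrestricted comprehension is consistent over affine logic, that is, over Gentzen's calculus with contraction deleted. His theory was developed in \cite{petersen00,cantini}, and the same cut-elimination argument gives a consistent theory of disquotational truth \cite{npt}. These results suggest a general thesis: \emph{classical reasoning is safe from the paradoxes as long as it duplicates nothing}. There are two reasons why they do not establish it.

First, deleting contraction from the sequent calculus removes more than duplication. A tautology is \emph{binary} if each letter occurs in it at most once positively and at most once negatively. Blass \cite{blass} showed that the instances of binary tautologies are exactly the multiplicative formulas valid in his game semantics, and that affine logic misses some of them, such as
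\begin{equation}\label{eq:blass}
(p\otimes q)\parr(r\otimes s)\ \vdash\ (p\parr r)\otimes(q\parr s).
\end{equation}
Japaridze \cite{jap06} takes the binary tautologies as the proper logic of resources. Cut-elimination for affine logic tells us nothing about adding them as axioms. The other established tool is Brouwer's theorem, applied to \L ukasiewicz's truth values. It handles quantifier-free comprehension \cite{skolem} and truth for sentences \cite{hps}, but with the usual clauses for the quantifiers there is no standard model \cite{restall}. Terui's recent consistency theorem for \L ukasiewicz set theory concerns a restricted fragment \cite{terui}.

Second, the quantifiers of affine logic generalize the additive connectives only. Quantifiers generalizing $\otimes$ and $\parr$ have often been asked for \cite{blass,paoli,mapa}. Zardini \cite{zardini} proposed a theory of na\"ive truth in which they are infinite multiplicative conjunctions and disjunctions, governed by rules on infinite sequents. His theory is incompatible with arithmetic \cite{daro}, its consistency proof has a gap \cite{fje}, and vacuous quantification makes it inconsistent \cite{fjol}. Nicolai, Piazza and Tesi \cite{npt} showed that its vacuous quantifiers simulate the exponentials, and proved cut-elimination for its truth-free part. They left open how to combine multiplicative quantifiers consistently with truth; see also \cite{petersen23}.

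The two problems are related. For multiplicative quantifiers, the elementary step from ``some $x$ for every $y$'' to ``for every $y$ some $x$'' is an infinite form of \eqref{eq:blass}, and it is underivable even in Zardini's logic. In this paper we keep comprehension and truth fully na\"ive and ask how much logic they tolerate. The results are as follows.
\smallskip
\begin{itemize}
\item Unrestricted comprehension is consistent with affine logic, all binary tautologies, the $\omega$-rule, and multiplicative quantifiers, over any classical structure (Theorem~\ref{thm:main}). So the thesis is true for finite multiplicative principles.
\smallskip
\item The thesis is false for infinite ones. Detaching a single conjunct from an infinite conjunction leads to paradox, even when no conjunct is copied or moved to a new index (Proposition~\ref{prop:tail}).
\smallskip
\item Among the laws that rearrange infinite conjunctions, detachment is the only obstruction. There is a greatest safe set of such laws, and our system derives it (Theorem~\ref{thm:class}).
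\end{itemize}
\smallskip

Several ingredients are borrowed. Reading formulas as games comes from \cite{blass}, and the convention that an unmade choice loses comes from \cite{jap03}. Composing strategies by fixed points is familiar from concurrent games \cite{am}. Real payoffs for \L ukasiewicz logic are due to Giles \cite{giles}, and the use of topological fixed points to Skolem \cite{skolem}. Our quantifier rules read an infinite conjunction through its finite parts, in the spirit of Lafont's soft exponential \cite{lafont}, which is known to be compatible with comprehension \cite{mckinley}. The new step in the model is to solve the semantic equations for \emph{runs} of games. A run fixes the choices at the quantifiers, so these equations are continuous.

Section~\ref{sec:bin} presents the system and proves that binary tautologies hold in \L ukasiewicz logic. Section~\ref{sec:quant} treats the quantifiers and classifies the rearrangement laws. Section~\ref{sec:model} builds the model, and Section~\ref{sec:end} lists what remains open.

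\section{Contraction and binary tautologies}\label{sec:bin}

We work in a Tait language. Its terms are variables, constants, and abstracts $\lambda xA$, where $A$ is any formula. Its literals are $P(\vec t\,)$ and $t\in u$, with their duals $\ovl P(\vec t\,)$ and $t\notin u$. Formulas are well-founded trees built from literals by the dual pairs
\[
1,\ \bot\qquad \otimes,\ \parr\qquad \with,\ \oplus\qquad \forall,\ \exists\qquad \Pi,\ \Sigma\qquad \bigotimes_{i<\omega},\ \bigparr_{i<\omega}.
\]
The quantifiers $\forall,\exists$ are additive and $\Pi,\Sigma$ are multiplicative. The negation $\ovl A$ is defined by De Morgan duality. We write $D$ for the set of closed terms.

The closed literals $P(\vec t\,)$ and $t\in c$, for $c$ a constant, and their duals are called \emph{basic}. We fix an arbitrary classical valuation of them. Any structure can thus serve as background: name its elements by constants, and use predicates for its domain, its relations and the graphs of its functions.

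A \emph{product} is a sentence $\bigotimes_{i<\omega}A_i$ or $\Pi xA$. Its \emph{factors} are, respectively, the $A_i$ for $i<\omega$ and the $A(t)$ for $t\in D$. We write $\bigotimes_IA_i$ for a product of either kind, and $\bigparr_IA_i$ for the corresponding disjunction. For finite $F\subseteq I$, let $A_F$ be the $\otimes$-conjunction and $A^F$ the $\parr$-disjunction of the $A_i$ with $i\in F$, in a fixed order. In particular $A_\emptyset=1$ and $A^\emptyset=\bot$.

\begin{dfn}
A \emph{binary scheme} is a finite multiset $\Theta$ of formulas built by $\otimes$ and $\parr$ from $1$, $\bot$ and propositional literals $p,\ovl p$, in which no literal occurs twice. It is a \emph{binary tautology} if its disjunction is classically valid when $\otimes,\parr$ are read as $\land,\lor$. An \emph{instance} $\Theta^*$ is obtained by putting sentences $p^*$ for the letters $p$, and $\ovl{p^*}$ for $\ovl p$.
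\end{dfn}

\begin{dfn}[The system $\NB$]
Sequents are finite multisets of sentences, and derivations are well-founded trees. The initial sequents are $\vdash\Theta^*$, for $\Theta$ a binary tautology, and $\vdash Q$, for $Q$ a true basic literal. The rules are:
\begin{gather*}
\rl{\vdash\Gamma}{\vdash\Gamma,A}{\mathrm{Weak}}\qquad\quad
\rl{\vdash\Gamma,A\qquad\vdash\Delta,\ovl A}{\vdash\Gamma,\Delta}{\mathrm{Cut}}\\[8pt]
\rl{\vdash\Gamma,A\qquad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}{\otimes}\qquad\quad
\rl{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}{\parr}\\[8pt]
\rl{\vdash\Gamma,A_0\qquad\vdash\Gamma,A_1}{\vdash\Gamma,A_0\with A_1}{\with}\qquad\quad
\rl{\vdash\Gamma,A_j}{\vdash\Gamma,A_0\oplus A_1}{\oplus}\\[8pt]
\rl{\vdash\Gamma,A(t)\ \text{ for all }t\in D}{\vdash\Gamma,\forall xA}{\forall}\qquad\quad
\rl{\vdash\Gamma,A(t)}{\vdash\Gamma,\exists xA}{\exists}\\[8pt]
\rl{\vdash\Gamma,A_F\ \text{ for all finite }F\subseteq I}{\vdash\Gamma,\bigotimes_IA_i}{\Pi}\qquad\quad
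\rl{\vdash\Gamma,A^F}{\vdash\Gamma,\bigparr_IA_i}{\Sigma}\\[8pt]
\rl{\vdash\Gamma,A(t)}{\vdash\Gamma,t\in\lambda xA}{\in}\qquad\quad
\rl{\vdash\Gamma,\ovl A(t)}{\vdash\Gamma,t\notin\lambda xA}{\notin}
\end{gather*}
We write $\Gamma\vdash A$ for $\vdash\ovl\Gamma,A$, and $A\equiv B$ when both $A\vdash B$ and $B\vdash A$.
\end{dfn}

The sequents $\vdash 1$ and $\vdash A,\ovl A$ are initial. A derivation in Gri\v{s}in's set theory therefore becomes a derivation in $\NB$ when closed terms are substituted for its free variables. Na\"ive truth is the special case of comprehension in which a sentence $A$ is named by the vacuous abstract $\lambda xA$.

Self-reference is available in the usual way. Let $\Phi(p)$ be a possibly infinite propositional formula, put $u=\lambda x\,\Phi(x\in x)$, and let $L$ be $u\in u$. The rules $(\in)$ and $(\notin)$ give
\begin{equation}\label{eq:fix}
L\equiv\Phi(L).
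\end{equation}

Call a sentence \emph{classical} if it is built from literals $P(\vec t\,)$ and $\ovl P(\vec t\,)$. It has an ordinary truth value, obtained by ignoring the difference between additives and multiplicatives. Here is the main theorem, which is proved in Section~\ref{sec:model}.

\begin{thm}\label{thm:main}
$\NB$ does not derive the empty sequent. A classical sentence is derivable in $\NB$ if and only if it is true.
\end{thm}

\begin{cor}
A binary scheme can be consistently added to Gri\v{s}in's set theory if and only if it is a classical tautology. All binary tautologies can be added at once.
\end{cor}
\begin{proof}
The positive claims follow from the theorem. If $\Theta$ is not a tautology, substitute $1$ and $\bot$ according to a falsifying assignment. Every member of $\Theta^*$ is then refutable in affine logic, and cuts give the empty sequent.
\end{proof}

The proof of the theorem needs a fact about real truth values. An assignment $e$ of values in $[0,1]$ to the letters extends by $e(1)=1$, $e(\bot)=0$, $e(\ovl p)=1-e(p)$, and the \L ukasiewicz clauses
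\[
e(\varphi\otimes\psi)=\max(0,e(\varphi)+e(\psi)-1),\qquad e(\varphi\parr\psi)=\min(1,e(\varphi)+e(\psi)).
\]

\begin{lemma}\label{lem:luk}
If $\Theta$ is a binary tautology, then $\sum_{\theta\in\Theta}e(\theta)\ge1$ for every assignment $e$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the $\parr$-disjunction of $\Theta$. We assume $e(\varphi)<1$ and falsify $\varphi$ classically. For each subformula occurrence $\psi$, put $f_\psi=1-e(\psi)$. Let $U$ consist of those $\psi$ such that $f$ is positive at $\psi$ and at every occurrence containing $\psi$. Then $\varphi\in U$, and no occurrence of $1$ is in $U$. If $\psi=\psi_0\parr\psi_1$ is in $U$, then $f_\psi=f_{\psi_0}+f_{\psi_1}-1>0$, so both $\psi_0$ and $\psi_1$ are in $U$.

Consider the following system in unknowns $x_\psi\in[0,1]$, for $\psi\in U$:
\begin{align*}
x_\psi-x_{\psi_0}-x_{\psi_1}&\le-1&&\text{if }\psi=\psi_0\parr\psi_1,\\
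x_\psi-\textstyle\sum_{j:\,\psi_j\in U}x_{\psi_j}&\le0&&\text{if }\psi=\psi_0\otimes\psi_1,\\
x_p+x_{\ovl p}&\le1&&\text{if }p,\ovl p\in U.
\end{align*}
The numbers $f_\psi$ are a solution. Since $\Theta$ is binary, each unknown has coefficient $+1$ in at most one row. It has coefficient $-1$ in at most one row, that of its parent, and coefficient $0$ elsewhere.

Such a matrix is totally unimodular. By the Hoffman--Kruskal theorem, a polytope defined by a totally unimodular matrix, an integral right-hand side and integral bounds on the unknowns has integral vertices \cite[Ch.~19]{schrijver}. The maximum of $x_\varphi$ is positive and is attained at a vertex. So there is a $\{0,1\}$-valued solution with $x_\varphi=1$.

By the third group of rows, some classical assignment falsifies every literal $\psi$ with $x_\psi=1$. By induction, using the first two groups, it falsifies every $\psi\in U$ with $x_\psi=1$. In particular it falsifies $\varphi$.
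\end{proof}

\section{Multiplicative quantifiers and splitting}\label{sec:quant}

\subsection{The quantifiers of $\NB$}
We first check that $\Pi$ behaves as a multiplicative quantifier.

\begin{prop}\label{prop:laws}
The following hold in $\NB$.
\begin{enumerate}
\item[(i)] $\bigotimes_IA_i\vdash A_F$ for every finite $F\subseteq I$.
\item[(ii)] If $\vdash B_i,\dots,C_i,A_i$ for every $i\in I$, then $\vdash\bigparr_IB_i,\dots,\bigparr_IC_i,\bigotimes_IA_i$. The finite list $B,\dots,C$ may be empty.
\item[(iii)] $\Sigma x\,\Pi y\,A\vdash\Pi y\,\Sigma x\,A$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), apply $(\Sigma)$ to an identity sequent. For (ii), fix a finite $F$. The premises with $i\in F$ yield $\vdash B^F,\dots,C^F,A_F$ by $(\otimes)$ and $(\parr)$, or by weakening from $\vdash1$ if $F$ is empty. Apply $(\Sigma)$ to each side formula, and then $(\Pi)$.

For (iii), after two applications of $(\Pi)$ it remains to derive, for finite $F,G\subseteq D$,
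\[
\vdash\ \bigotimes_{a\in F}\Sigma y\,\ovl A(a,y),\ \ \bigotimes_{b\in G}\Sigma x\,A(x,b),
\]
where the conjunctions are finite. The scheme
\[
\bigotimes_{a\in F}\bigparr_{b\in G}\ovl{p_{ab}},\quad\bigotimes_{b\in G}\bigparr_{a\in F}p_{ab}
\]
is a binary tautology. Indeed, if its first member is false, then for some $a$ all the $p_{ab}$ are true, and so its second member is true. Substitute $A(a,b)$ for $p_{ab}$. Each finite disjunction implies the corresponding $\Sigma$-sentence, so monotonicity of $\otimes$ and cut give the required sequent.
\end{proof}

By (i), $\Pi xA$ supplies any finite number of its instances \emph{together}, whereas $\forall xA$ supplies any \emph{one} of them. Zardini's rule for the universal quantifier passes from $\vdash\Gamma_i,A(t_i)$, for all $i$, to $\vdash\biguplus_i\Gamma_i,\Pi xA$. Part (ii) is this rule with the union of the contexts kept as a single infinite disjunction. Part (iii) goes beyond his logic. For atomic $A$, a cut-free derivation would have to end with the universal rule, which sends the other formula to at most one premise. The remaining premises would be classically invalid.

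\subsection{A paradox without reindexing}
Our negative results do not depend on the rules of $\NB$. They use only the following assumptions.

\begin{dfn}
A \emph{na\"ive theory} is a set of sequents that contains $\vdash1$ and every $\vdash A,\ovl A$, is closed under (Weak), (Cut), $(\otimes)$, $(\parr)$, $(\in)$ and $(\notin)$, and satisfies:
\begin{itemize}
\item[(mon)] if $A_i\vdash B_i$ for all $i<\omega$, then $\bigotimes_iA_i\vdash\bigotimes_iB_i$;
\item[(fin)] if $F$ is finite and $A_i=1$ for all $i\notin F$, then $\bigotimes_iA_i\equiv A_F$.
\end{itemize}
It is \emph{symmetric} if it also satisfies:
\begin{itemize}
\item[(sym)] if $g\colon\omega\to\omega$ is injective and $A_i=1$ for all $i$ outside its range, then $\bigotimes_iA_i\equiv\bigotimes_iA_{g(i)}$.
\end{itemize}
It is \emph{consistent} if it does not contain the empty sequent.
\end{dfn}

All three principles follow from Zardini's rules, written for the infinite connectives. They also hold in $\NB$. Principle (mon) is a case of Proposition~\ref{prop:laws}(ii). For (fin) and (sym), apply $(\Pi)$ and use $(\Sigma)$ with the matching finite set of indices.

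Every na\"ive theory satisfies \eqref{eq:fix} and the following two principles.
\begin{itemize}
\item \emph{Instantiation}: $\bigotimes_iA_i\vdash A_n$. Weaken the other factors to $1$ by (mon), and use (fin).
\item \emph{Generalization}: if $\vdash A_i$ for all $i$, then $\vdash\bigotimes_iA_i$. Use (fin) to get $\vdash\bigotimes_i1$, and then (mon).
\end{itemize}

The simulation of the exponentials in \cite{npt} uses the fact that a union of infinitely many copies of a formula absorbs further copies. One might hope to repair Zardini's theory by counting infinite multisets more finely, so that a whole always exceeds its proper parts. The next argument, modelled on Yablo's paradox \cite{yablo} and related to those of \cite{daro}, shows that this is not enough.

\begin{prop}\label{prop:tail}
Suppose that a na\"ive theory, not necessarily symmetric, contains all sequents
\[
\bigotimes_iA_i\ \vdash\ A_n\otimes\bigotimes_iA'_i,
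\]
where $A'_n=1$ and $A'_i=A_i$ for $i\ne n$. Then it is inconsistent.
\end{prop}
\begin{proof}
Let $X_n(p)$ be the product whose first $n$ factors are $1$ and whose other factors are $p$. By \eqref{eq:fix}, choose $L\equiv\bigotimes_n\ovl{X_n(L)}$, and write $X_n$ for $X_n(L)$. The hypothesis gives $X_n\vdash L\otimes X_{n+1}$, and instantiation gives $L\vdash\ovl{X_{n+1}}$. Hence $\vdash\ovl{X_n}$ for every $n$. Generalization yields $\vdash L$, and a second generalization yields $\vdash X_0$. Now cut.
\end{proof}

\subsection{Which rearrangements are safe}
Using multisets as contexts amounts to assuming that infinite conjunctions may be freely regrouped. We now determine exactly how much regrouping is possible.

\begin{dfn}
A \emph{pattern} is a well-founded formula built from letters and $1$ by $\otimes$ and $\bigotimes_{i<\omega}$, in which no letter occurs twice. Its \emph{nodes} are its subformula occurrences, and $V(\nu)$ is the set of letters in the node $\nu$. A \emph{rearrangement law} is an expression $s\vdash t$, where $s,t$ are patterns and $V(t)\subseteq V(s)$.

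An infinite set of letters \emph{fans out} at $\nu$ if $\nu$ is a product and the letters lie in pairwise distinct factors of $\nu$. The law $s\vdash t$ \emph{splits} if some set fans out both at a node $\nu$ of $s$ and at a node $\mu$ of $t$, and some letter $q\in V(t)$ lies in $\nu$ but not in $\mu$.
\end{dfn}

Rearrangement laws are classically valid and duplicate nothing. The simplest one that splits is
\[
\textstyle\bigotimes(q,p_0,p_1,\dots)\ \vdash\ q\otimes\bigotimes(p_0,p_1,\dots).
\]

\begin{thm}\label{thm:class}
For a set $\mathcal R$ of rearrangement laws, the following are equivalent.
\begin{enumerate}
\item Some consistent symmetric na\"ive theory contains all instances of the laws in $\mathcal R$.
\item No law in $\mathcal R$ splits.
\item $\NB$ derives all instances of the laws in $\mathcal R$.
\end{enumerate}
\end{thm}

The implication from (3) to (1) follows from Theorem~\ref{thm:main}. The next two lemmas give the implications from (1) to (2) and from (2) to (3).

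\begin{lemma}
A symmetric na\"ive theory that contains all instances of a splitting law is inconsistent.
\end{lemma}
\begin{proof}
Let $s\vdash t$ split, as witnessed by $\nu$, $\mu$, $q$ and an infinite set $Y$ of letters. After discarding at most one member of $Y$, we may assume that no member lies in the same factor of $\nu$ as $q$. By \eqref{eq:fix}, choose $L\equiv\ovl X$, where $X=\bigotimes_{i<\omega}L$. Call $q$ and the members of $Y$ \emph{marked}. Substitute $L$ for the marked letters and $1$ for all others.

By induction, using (mon) and (fin), a node with no marked letter becomes equivalent to $1$. Consequently, a node whose marked letters all lie in one child becomes equivalent to that child. So a node with exactly one marked letter becomes equivalent to $L$.

Each factor of $\nu$ has at most one marked letter, and infinitely many factors have one. Thus $\nu^*\equiv X$ by (mon) and (sym). Likewise $\mu^*\equiv X$. All marked letters of $s$ lie in $\nu$, so $s^*\equiv X$.

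In $t$, consider the smallest node containing both $\mu$ and $q$. Exactly two of its children have marked letters, and they become equivalent to $X$ and to $L$. By (mon) and (fin) this node becomes equivalent to $L\otimes X$, and hence so does $t$.

The law therefore gives $X\vdash L\otimes X$. Since $L\vdash\ovl X$, we obtain $\vdash\ovl X$, and so $\vdash L$. Generalization gives $\vdash X$, and a cut gives the empty sequent.
\end{proof}

\begin{lemma}
If $s\vdash t$ does not split, then $\NB$ derives all its instances.
\end{lemma}
\begin{proof}
Every infinite set $Y$ of letters of a pattern has a subset that fans out at some node. To see this, use well-foundedness to find a node containing infinitely many members of $Y$, none of whose children does. Infinitely many of its children must then meet $Y$.

Fix an instance. We prove the following claim by induction on the nodes $\mu$ of $t$:
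\begin{quote}
if $\nu_1,\dots,\nu_k$ are disjoint nodes of $s$ that together contain $V(\mu)$, then $\nu_1^*,\dots,\nu_k^*\vdash\mu^*$.
\end{quote}
The lemma is the case $\mu=t$, $k=1$, $\nu_1=s$. The claim is trivial if $\mu=1$. If $\mu$ is a letter, it follows by repeated instantiation and weakening.

Otherwise it suffices, by $(\Pi)$ when $\mu$ is a product, to derive the conjunction of finitely many distinct children $\mu_1^*,\dots,\mu_m^*$ of $\mu^*$. Put $W=V(\mu_1)\cup\dots\cup V(\mu_m)$. Call a node of $s$ \emph{mixed} if it meets at least two of the sets $V(\mu_j)$.

A mixed node $\nu$ has only finitely many children that meet $W$. For suppose not. Then some subset $Y$ of a single $V(\mu_j)$ fans out at $\nu$. After thinning $Y$, we may assume that it also fans out at a node $\mu'$ inside $\mu_j$. As $\nu$ is mixed, it contains a letter $q$ of some $\mu_l$ with $l\ne j$. This $q$ is not in $\mu'$, so the law splits, contrary to assumption.

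Now replace each mixed node among $\nu_1,\dots,\nu_k$ by its children that meet $W$, and repeat. Each replacement produces finitely many nodes and $s$ is well-founded, so the process stops. It leaves a finite family of disjoint unmixed nodes that together contain $W$. For each $j$, the members of this family that meet $V(\mu_j)$ derive $\mu_j^*$, by the induction hypothesis. No member is needed for two different $j$. So $(\otimes)$ and weakening show that the family derives $\mu_1^*\otimes\dots\otimes\mu_m^*$. The replacements are undone by $(\parr)$, $(\Sigma)$ and weakening.
\end{proof}

\begin{cor}
Factors may safely be permuted, or grouped into finite blocks and ungrouped again. Infinite conjunctions may safely be merged:
\[
\bigotimes_iA_i\otimes\bigotimes_iB_i\vdash\bigotimes_i(A_i\otimes B_i),\qquad
\bigotimes_i\bigotimes_jA_{ij}\vdash\bigotimes_{\langle i,j\rangle}A_{ij}.
\]
The converse of either merging law makes every symmetric na\"ive theory inconsistent. So does the law $\bigotimes_i\bigotimes_jA_{ij}\vdash\bigotimes_j\bigotimes_iA_{ij}$.
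\end{cor}
\begin{proof}
In the safe laws, the only product on the right contains all the letters, so they do not split. In the other three, take $\nu$ to be the whole left side and $\mu$ the first factor on the right. Infinitely many letters of $\mu$ lie in distinct factors of both $\mu$ and $\nu$, and some letter lies outside $\mu$.
\end{proof}

Thus multiplicative quantifiers can obey the shift of Proposition~\ref{prop:laws}(iii), while two universal ones cannot commute.

\section{A game model for multiplicative quantifiers}\label{sec:model}

Each sentence will be a game between a Proponent and an Opponent. We first assign real payoffs to all runs of all games. We then show that Proponent can win every derivable sequent.

\subsection{Runs and payoffs}
The \emph{components} $C/j$ of a sentence $C$, with their indices $j$, are as follows. Basic literals, $1$ and $\bot$ have none.
\[
\begin{array}{lll}
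C&\text{indices}&\text{components}\\ \hline
A_0\otimes A_1,\ A_0\parr A_1,\ A_0\with A_1,\ A_0\oplus A_1\quad&j=0,1&A_j\\
\forall xA,\ \exists xA&t\in D&A(t)\\
\bigotimes_IA_i&F\subseteq I\text{ finite}\quad&A_F\\
\bigparr_IA_i&F\subseteq I\text{ finite}&A^F\\
t\in\lambda xA&0&A(t)\\
t\notin\lambda xA&0&\ovl A(t)
\end{array}
\]
In every case $\ovl C/j=\ovl{C/j}$.

The \emph{tree} of $C$ consists of the finite sequences $\alpha=j_1\dots j_n$ for which the iterated component $C/\alpha$ exists. It may have infinite branches, because comprehension is unrestricted. A node $\alpha$ \emph{belongs to Opponent} if $C/\alpha$ is a $\with$-conjunction, a $\forall$-sentence or a product. It \emph{belongs to Proponent} if $C/\alpha$ is the dual of such a sentence. The remaining nodes belong to neither player.

A \emph{run} of $C$ is a partial function $r$ that selects, at some of the players' nodes, the index of a component. Selections may be made anywhere in the tree. For an index $j$ of $C$, we write $r/j$ for the run $\alpha\mapsto r(j\alpha)$ of $C/j$. The sentences $C$ and $\ovl C$ have the same tree and the same runs, with the ownership of nodes exchanged.

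\begin{lemma}\label{lem:payoff}
There is a function $v$ assigning a number $v(C,r)\in[0,1]$ to every sentence $C$ and every run $r$ of $C$, such that $v(\ovl C,r)=1-v(C,r)$ and the following equations hold. Here $v_j$ abbreviates $v(C/j,r/j)$.
\begin{enumerate}
\item If $C$ is $1$ or a true basic literal, $v(C,r)=1$. If $C$ is $\bot$ or a false one, $v(C,r)=0$.
\item If $C=A_0\otimes A_1$, then $v(C,r)=\max(0,v_0+v_1-1)$. If $C=A_0\parr A_1$, then $v(C,r)=\min(1,v_0+v_1)$.
\item If $C$ is $t\in\lambda xA$ or $t\notin\lambda xA$, then $v(C,r)=v_0$.
\item If the root of $C$ belongs to a player and $r$ selects $j$ there, then $v(C,r)=v_j$.
\item If the root belongs to a player and $r$ selects nothing there, then $v(C,r)$ is $1$ when that player is Opponent, and $0$ when it is Proponent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the set of all pairs $(C,r)$. Let $K\subseteq[0,1]^Z$ consist of the functions satisfying $v(\ovl C,r)=1-v(C,r)$. This set contains the constant $\frac12$, and it is convex and compact in the product topology of $\mathbb R^Z$.

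Exactly one equation applies to each pair $(C,r)$, so the right-hand sides define a map $H\colon K\to[0,1]^Z$. The equations for $C$ and $\ovl C$ are dual, so $H$ maps $K$ into $K$. Each coordinate of $H(v)$ is a continuous function of at most two coordinates of $v$, so $H$ is continuous.

By Tychonoff's theorem \cite{tychonoff}, a continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point. Any fixed point of $H$ is as required.
\end{proof}

We fix such a $v$. No supremum or infimum occurs in its equations, which is why the obstruction of \cite{restall} does not arise.

\subsection{Strategies}
The nodes of a sequent $\Gamma$ are those of the disjoint union of the trees of its members. Let $O(\Gamma)$ be the set of partial selections on Opponent's nodes, and $P(\Gamma)$ the set of partial selections on Proponent's nodes. Both are ordered by inclusion, contain $\emptyset$, and are closed under unions of chains. For $o\in O(\Gamma)$ and $p\in P(\Gamma)$, the union $o\cup p$ gives a run of each member of $\Gamma$. The \emph{score} of $o\cup p$ is the sum of the payoffs of these runs.

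\begin{dfn}
A \emph{strategy} for $\Gamma$ is a monotone map $\sigma\colon O(\Gamma)\to P(\Gamma)$. It is \emph{winning} if $o\cup\sigma(o)$ has score at least $1$ for every $o\in O(\Gamma)$. A sequent is \emph{valid} if it has a winning strategy.
\end{dfn}

Monotonicity means that Proponent may wait for Opponent's choices, but may never withdraw a choice of his own.

\begin{lemma}\label{lem:copy}
Every instance of a binary tautology is valid.
\end{lemma}
\begin{proof}
Let $\Theta^*$ be such an instance. Suppose that both $p$ and $\ovl p$ occur in $\Theta$. At these two places $\Theta^*$ carries the trees of $p^*$ and $\ovl{p^*}$. They have the same nodes, with opposite owners. Let Proponent copy into each of the two trees every selection that Opponent makes in the other. Since $\Theta$ is binary, this can be done independently for all such letters. Elsewhere Proponent selects nothing. This strategy is monotone.

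Given $o$, the two trees of a paired letter $p$ receive the same run $r_p$. If only one of $p,\ovl p$ occurs, let $r_p$ be the run at that occurrence. Put $e(p)=v(p^*,r_p)$. An occurrence of $\ovl p$ then has payoff $1-e(p)$. By equations (1) and (2), the score is $\sum_{\theta\in\Theta}e(\theta)$. This is at least $1$ by Lemma~\ref{lem:luk}.
\end{proof}

\begin{lemma}\label{lem:cut}
If $\Gamma,A$ and $\Delta,\ovl A$ are valid, then so is $\Gamma,\Delta$.
\end{lemma}
\begin{proof}
Let $\sigma$ and $\tau$ be winning strategies for the two sequents. Note that $P(A)=O(\ovl A)$ and $O(A)=P(\ovl A)$. For $o=(o_\Gamma,o_\Delta)\in O(\Gamma,\Delta)$, define a self-map of $P(A)\times O(A)$ by
\[
h_o(p,q)=\bigl(\,\sigma(o_\Gamma,q)|_A\,,\ \tau(o_\Delta,p)|_{\ovl A}\,\bigr).
\]
It is monotone in $p$, $q$ and $o$. Iterate it transfinitely from $(\emptyset,\emptyset)$, taking unions at limits. This gives an increasing sequence, which reaches a fixed point $(p_o,q_o)$. Each stage is monotone in $o$, and hence so is the fixed point. Therefore
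\[
\rho(o)=\sigma(o_\Gamma,q_o)|_\Gamma\ \cup\ \tau(o_\Delta,p_o)|_\Delta
\]
is a strategy for $\Gamma,\Delta$.

Let $g$ and $d$ be the total payoffs of $\Gamma$ and of $\Delta$ under $o\cup\rho(o)$, and put $a=v(A,p_o\cup q_o)$. The strategy $\sigma$, against $(o_\Gamma,q_o)$, produces the run $p_o\cup q_o$ of $A$. The strategy $\tau$, against $(o_\Delta,p_o)$, produces the same run of $\ovl A$. Both are winning, so $g+a\ge1$ and $d+(1-a)\ge1$. Adding these inequalities gives $g+d\ge1$.
\end{proof}

\begin{prop}\label{prop:sound}
Every sequent derivable in $\NB$ is valid.
\end{prop}
\begin{proof}
We use induction on the derivation. True basic literals have payoff $1$. The other initial sequents and the cut rule are covered by Lemmas~\ref{lem:copy} and \ref{lem:cut}. In the remaining cases, Proponent selects nothing at nodes that are not mentioned.

\emph{Weakening, $(\parr)$, $(\in)$ and $(\notin)$.} Use the strategy for the premise on the corresponding nodes of the conclusion. The score remains at least $1$, because payoffs are non-negative and equations (2) and (3) hold.

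\emph{The rule $(\otimes)$.} Use the strategies for the two premises on their disjoint sets of nodes. Let $g,d,a,b$ be the resulting payoffs of $\Gamma,\Delta,A,B$. From $g+a\ge1$ and $d+b\ge1$ we get $g+d+\max(0,a+b-1)\ge1$.

\emph{The rules $(\oplus)$, $(\exists)$ and $(\Sigma)$.} The conclusion is $\Gamma,C$, the root of $C$ belongs to Proponent, and the premise is $\Gamma,C/j$ for some $j$. Select $j$ at the root, and follow the strategy for the premise on $\Gamma$ and on the subtree at $j$. By equation (4), the score is that of the premise.

\emph{The rules $(\with)$, $(\forall)$ and $(\Pi)$.} The conclusion is $\Gamma,C$, the root of $C$ belongs to Opponent, and for every index $j$ we have a winning strategy $\sigma_j$ for $\Gamma,C/j$. If $o$ selects nothing at the root, let $\sigma(o)=\emptyset$. Then $C$ has payoff $1$, by equation (5). If $o$ selects $j$, follow $\sigma_j$ on $\Gamma$ and on the subtree at $j$. By equation (4), the score is at least $1$. The map $\sigma$ is monotone, because every extension of $o$ keeps the selection that $o$ makes at the root.
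\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The empty sequent has score $0$. It is therefore not valid, and by Proposition~\ref{prop:sound} it is not derivable.

Every true classical sentence is derivable, by induction on its construction. For a true product, all factors are derivable, and so is each $A_F$. For the dual of a product, use $(\Sigma)$ with a single true disjunct. The other cases are immediate. If a false classical sentence were derivable, its negation would be derivable as well, and a cut would give the empty sequent.
\end{proof}

\begin{remark}
The proof applies unchanged to the first-order part of the language, without infinite connectives. For a countable signature $D$ is then countable, as in \cite{zardini}. With the natural numbers as background, we obtain a theory of na\"ive truth with multiplicative quantifiers that contains true arithmetic and is closed under the $\omega$-rule.
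\end{remark}

\section{Concluding remarks and open problems}\label{sec:end}

The thesis that reasoning without duplication is safe holds for all finite multiplicative principles, including those that the affine sequent calculus does not derive. It fails for infinite conjunctions. Among their rearrangement laws, however, the failure has a single source. They may be instantiated, generalized, permuted and merged, but they may not be split.

Theorem~\ref{thm:class} covers laws built from conjunctions. It does not classify all infinite binary schemes, in which conjunctions and disjunctions may alternate. For example, we do not know whether
\[
\bigotimes_{i\ge0}A_i\ \vdash\ (\ovl B\parr A_0)\otimes\Bigl(B\parr\bigotimes_{i\ge1}A_i\Bigr)
\]
is safe.

\begin{op}
Is there a greatest set of infinite binary schemes that is compatible with na\"ive comprehension?
\end{op}

Our consistency proof is semantic and relies on a topological fixed point theorem. The cirquent calculus of \cite{jap06} derives exactly the instances of binary tautologies, and it may offer a syntactic route.

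\begin{op}
Is there a cut-free calculus for $\NB$, with a combinatorial proof of its consistency?
\end{op}

\end{document}
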